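\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Stopping with Loss Aversion:\\ Sharp Bounds for Random and Chosen Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A person who searches through options one at a time dislikes settling for less than something already turned down. Kleinberg, Kleinberg and Oren modeled this by an agent who pays $\lambda$ times the amount by which its choice falls short of the best option it has seen. They showed that when the options arrive in random order, a prophet outperforms this agent by a factor of at most $\ln\lambda+o(1)$. Their lower-bound construction gives a factor of about $\ln\lambda/\ln\ln\lambda$.

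We determine the worst-case factor up to an additive error that vanishes as $\lambda\to\infty$. It is $\ln\lambda-\ln\ln\lambda+o(1)$ for the value of the selected option, and $\ln\lambda-\ln\ln\lambda+1+o(1)$ for the agent's utility. The answer is the same whether the random order is hidden or announced, whether the order is chosen optimally, or whether the options are identically distributed. For every $\lambda\ge0$ and every number of options, we also determine both factors up to a small additive constant.
\end{abstract}

\section{Introduction}

People judge outcomes against a \emph{reference point}, and a shortfall from that point weighs on them more than an equal gain \cite{KT}. In a sequential search the reference point moves. Someone who has declined a good apartment will measure later apartments against it, and may end the search early to avoid being left with a worse one. Laboratory evidence on search behavior points in this direction \cite{SW}.

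Kleinberg, Kleinberg and Oren \cite{KKO} brought this behavior into the theory of prophet inequalities. Their agent sees $n$ independent values in sequence and must select one when it appears. If it selects $x$ after passing a higher value $m$, its utility is $x-\lambda(m-x)$. The agent maximizes its expected utility, and we compare the expected value it selects with the expected maximum, which is what a prophet would get. For a worst-case order they proved that the ratio is at most $\lambda+2$, and that this cannot be improved.

\xhdr{The role of the ordering}
For other orderings much less is known. In random order the ratio is at most $n$, and at most a function $\rho(\lambda)=\ln\lambda+o(1)$ \cite[Claim 5.1 and Proposition 5.3]{KKO}. The accompanying lower bound is an i.i.d.\ instance with ratio $n-o(n)$ at $\lambda=n^{n+2}$ \cite[Claim 5.2]{KKO}, which amounts to $(1-o(1))\ln\lambda/\ln\ln\lambda$. We know of no later improvement of either bound. Cai, Gardner and Weinberg \cite{CGW} studied candidates with several features, where random order helps by at most a constant factor.

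For rational agents ($\lambda=0$) the effect of the ordering is now well understood. The i.i.d.\ ratio is about $1.341$ \cite{HK,Ker,CFHOV}, and random order is strictly worse than the best order \cite{BC}. Recent preprints show that the best order matches the i.i.d.\ ratio \cite{PT,Li,Sin1}, and that the ratio for a hidden random order is about $1.384$ \cite{Sin2}.

\xhdr{The present work: Sharp bounds for biased agents}
Let $R(\lambda)$ be the worst-case ratio between the prophet and the value selected by the biased agent in random order. Let $Q(\lambda)$ be the same ratio for the agent's utility. Our main result (Theorem \ref{thm:sharp}) is that, as $\lambda\to\infty$,
\[
R(\lambda)=\ln\lambda-\ln\ln\lambda+o(1),\qquad
Q(\lambda)=\ln\lambda-\ln\ln\lambda+1+o(1).
\]
This lowers the known upper bound by an unbounded amount and raises the known lower bound by an unbounded factor.

Our second result (Theorem \ref{thm:all}) covers the whole range of both parameters. Let $w_n$ solve $(1+\lambda)(1-w_n/n)^n=w_n$. For every $n\ge1$ and $\lambda\ge0$, the worst-case ratio over instances with $n$ candidates satisfies
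\[
w_n-1\le R(n,\lambda)\le w_n+4 .
\]
This interpolates between the linear and logarithmic regimes. For instance, if $\lambda=e^{cn}$ with $c>0$ fixed, the ratio is $(1-e^{-c})n+O(\ln n)$.

Our lower bounds use i.i.d.\ candidates, so both results also hold for the best ordering. They remain true if the prophet is replaced by a rational online agent. We do not obtain the exact ratio at a fixed $\lambda>0$, and for small $\lambda$ the bound $\rho(\lambda)$ of \cite{KKO} is numerically better than ours.

The upper bound in \cite{KKO} evaluates the utility of a threshold rule, and so pays that rule's entire expected penalty. We study the optimal rule itself, and ask how much value it gives up by stopping before the threshold rule would. If $r$ candidates exceed the threshold in expectation, we show that roughly a $1/r$ fraction of the penalty suffices to pay for this. That saving is the source of the term $-\ln\ln\lambda$. The gap of $1$ between $Q$ and $R$ comes from an exact identity: an agent's utility is an average of the values selected by agents more biased than it is.

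\section{Model and Preliminaries}\label{sec:model}

There are $n$ candidates with independent non-negative values $V_1,\dots,V_n$, drawn from known distributions. We write $V^*=\max_jV_j$ and assume $0<\E[V^*]<\infty$. The candidates arrive one by one. The agent learns the identity and value of each, and then selects it or passes on it for good. It must select the last candidate if it gets that far.

Throughout, $\mu=1+\lambda$. Suppose the agent selects a value $x$, and $M$ is the largest value it has seen, including $x$. Its \emph{loss} is $M-x$ and its utility is
\[
x-\lambda(M-x)=\mu x-\lambda M .
\]
For a stopping rule $\sigma$, let $V(\sigma)$ and $L(\sigma)$ be the selected value and the loss. An \emph{optimal $\lambda$-biased rule} $\pi_\lambda$ is one that maximizes expected utility by backward induction; randomization does not help. Our bounds hold however it resolves indifference. Its expected utility is
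\[
U_\lambda=\E[V(\pi_\lambda)]-\lambda\E[L(\pi_\lambda)].
\]
Selecting the first candidate incurs no loss, so $0\le U_\lambda\le\E[V(\pi_\lambda)]\le\E[V^*]$.

A uniformly random order is \emph{announced} if the agent is told the permutation at the start, and \emph{hidden} otherwise. We treat both cases. (More information raises the agent's utility, but this says nothing about the value it selects, so neither case reduces to the other in an obvious way.) In either case define
\[
R(n,\lambda)=\sup\frac{\E[V^*]}{\E[V(\pi_\lambda)]},\qquad
Q(n,\lambda)=\sup\frac{\E[V^*]}{U_\lambda},
\]
with suprema over instances with $n$ candidates and over optimal rules. Let $R(\lambda)$ and $Q(\lambda)$ be the suprema of these over $n$.

Let $w_n=w_n(\lambda)\in(0,n)$ and $w=w(\lambda)>0$ be the unique solutions of
\[
\mu\,(1-w_n/n)^n=w_n,\qquad \mu\,e^{-w}=w .
\]
Then $w_n\to w$ as $n\to\infty$. The number $w$ is the Lambert function evaluated at $1+\lambda$, and
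$w=\ln\lambda-\ln\ln\lambda+O(\ln\ln\lambda/\ln\lambda)$.
Asymptotic notation refers to $\lambda\to\infty$, with absolute constants.

For $w_n\le r\le n$ we have $\frac{1-r/n}{1-w_n/n}\le1-\frac{r-w_n}{n}$, and hence
\begin{equation}\label{eq:decay}
\mu\,(1-r/n)^n\le w_n\,e^{w_n-r}.
\end{equation}
Since $1+\lambda e^\xi\le\mu e^\xi$ for $\xi\ge0$, taking $r=w_n+\xi$ (when this is at most $n$) gives
\begin{equation}\label{eq:shift}
w_n(\lambda e^\xi)\le w_n(\lambda)+\xi,\qquad\text{and in the limit}\qquad w(\lambda e^\xi)\le w(\lambda)+\xi .
\end{equation}

\section{Value and Utility}\label{sec:value}

We need two facts relating what the agent selects to what it maximizes. They hold for fixed, hidden and announced orders alike. The first is a form of \cite[Proposition 4.5]{KKO}. Write $\pi\wedge\sigma$ for the rule that stops as soon as $\pi$ or $\sigma$ does.

\begin{lemma}\label{lem:patient}
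For every, possibly randomized, stopping rule $\sigma$ we have $\E[V(\pi_\lambda)]\ge\E[V(\pi_\lambda\wedge\sigma)]$.
\end{lemma}
\begin{proof}
Condition on a history at which $\sigma$ selects a value $x$ and $\pi_\lambda$ continues. Let $M$ be the current maximum, and let $M'\ge M$ be the maximum when $\pi_\lambda$ stops. By optimality, $\E[\mu V(\pi_\lambda)-\lambda M']\ge\mu x-\lambda M$. So the conditional expectation of $V(\pi_\lambda)$ is at least $x$.
\end{proof}

The second fact turns bounds on value into bounds on utility, in both directions.

\begin{proposition}\label{prop:average}
For every instance and every $\lambda\ge0$,
\[
U_\lambda=\int_0^\infty e^{-\xi}\,\E[V(\pi_{\lambda e^\xi})]\,d\xi .
\]
\end{proposition}
\begin{proof}
This is clear for $\lambda=0$, so let $\lambda>0$. The function $s\mapsto U_s=\max_\sigma(\E[V(\sigma)]-s\E[L(\sigma)])$ is convex, and $-\E[L(\pi_s)]$ is a subgradient at $s$. It is therefore locally Lipschitz on $(0,\infty)$, and almost everywhere
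\[
\frac{d}{ds}\,\frac{U_s}{s}=-\frac{s\E[L(\pi_s)]+U_s}{s^2}=-\frac{\E[V(\pi_s)]}{s^2}.
\]
As $U_s$ is bounded, $U_s/s\to0$. Integrate from $\lambda$ to $\infty$ and substitute $s=\lambda e^\xi$.
\end{proof}

\section{The Cost of Loss Aversion with Identical Candidates}\label{sec:lower}

We begin with lower bounds. All values in this section are independent copies of one random variable $X$, so the ordering plays no role. As in the classical examples \cite{HK}, most of the prophet's reward comes from a rare large prize. The biased agent misses the prize because it does not dare to pass on an ordinary candidate.

Call a candidate a \emph{record} if no earlier value is higher. For $v>0$ let $f_v(x)=x-\lambda(v-x)^+$, and define
\begin{equation}\label{eq:rec}
\varphi(d)=n\,\E[(f_v(X)-v+d)^+],\qquad d_0=\mu v,\qquad d_{m+1}=d_m-\varphi(d_m)/n .
\end{equation}

\begin{lemma}\label{lem:record}
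If $d_m>0$, then $\pi_\lambda$ selects a record of value $v$ that has $m$ candidates after it.
\end{lemma}
\begin{proof}
We may assume $m\ge1$. Selecting the record gives utility $v$. After passing on it, selecting $x$ gives at most $f_v(x)$. Continuing is thus worth at most $u_m$, the optimal value of the ordinary stopping problem with $m$ independent rewards $f_v(X)$. These values satisfy $u_{m+1}=\E[\max\{f_v(X),u_m\}]$ with $u_0=f_v(0)=-\lambda v$. Hence $v-u_m=d_m$.
\end{proof}

\subsection{A Bound for All $n$ and $\lambda$}

\begin{example}\label{ex:three}
Fix $\eta\in(0,1)$ and let $p=w_n/n$. Let $X$ equal $1+w_n/\eta$ with probability $p\eta$, equal $1$ with probability $p(1-\eta)$, and equal $0$ otherwise.
\end{example}

\begin{claim}\label{clm:three}
In Example \ref{ex:three}, $\E[V^*]/\E[V(\pi_\lambda)]>w_n-1$ for all sufficiently small $\eta$.
\end{claim}
\begin{proof}
Take $v=1$. For $0\le d\le\mu$ we have $\varphi(d)/n=p(w_n+d)$. Since $\mu(1-p)^n=w_n$, induction gives
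\[
d_m=(\mu+w_n)(1-p)^m-w_n>0\qquad(0\le m\le n).
\]
So a record of value $1$ is always selected. The largest possible value is always selected too, as continuing is strictly worse. Thus the agent never goes beyond the first positive value, and $\E[V(\pi_\lambda)]\le\E[X\mid X>0]=1+w_n$.

The rule that waits for the prize earns at least $(w_n/\eta)(1-(1-p\eta)^n)$, which tends to $w_n^2$ as $\eta\to0$. Finally, $w_n^2/(1+w_n)>w_n-1$.
\end{proof}

\subsection{A Sharp Bound for Large $\lambda$}

The agent becomes easier to tempt as time runs out. To exploit this we replace the value $1$ by a range of nearly equal values.

\begin{example}\label{ex:ladder}
Let $\lambda$ be large, $w=w(\lambda)$, $B=8\ln w$ and $n=\lceil w^4\rceil$. Each candidate draws a \emph{rank} $b$ uniformly from $[0,n]$, and its value is
\[
X=\begin{cases}
w^4 & \text{if } b\le w^{-2},\\
1-b/w^2 & \text{if } w^{-2}<b\le w+B,\\
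0&\text{otherwise.}
\end{cases}
\]
\end{example}

To use Proposition \ref{prop:average}, we analyze this one instance for a range of biases. The next lemma is an estimate for the recursion \eqref{eq:rec}, and is proved in Appendix \ref{app:ladder}.

\begin{lemma}\label{lem:ladder}
There is an absolute constant $C>0$ such that the following holds in Example \ref{ex:ladder} for all large $\lambda$. Let $0\le\xi\le3\ln w$ and $A=w+\xi-C(\ln w)^2/w$. If $\pi_{\lambda e^\xi}$ reaches a record at position $j$ whose rank is at most
$b_j=\min\{A(1+j/n),\,w+B\}$,
then it selects that record.
\end{lemma}

\begin{claim}\label{clm:ladder}
In Example \ref{ex:ladder},
\[
\frac{\E[V^*]}{\E[V(\pi_\lambda)]}\ge w-O\Big(\frac{\ln^2w}{w}\Big),\qquad
\frac{\E[V^*]}{U_\lambda}\ge w+1-O\Big(\frac{\ln^2w}{w}\Big).
\]
\end{claim}
\begin{proof}
Fix $\xi\in[0,3\ln w]$ and let $N$ be the position at which $\pi_{\lambda e^\xi}$ stops. We bound $N$ by an argument familiar from the best-choice problem \cite{GM}. If $N>m\ge1$, the agent has passed on the candidate of smallest rank among the first $m$. This candidate is a record, and its position is uniform and independent of its rank. With $t=m/n$, Lemma \ref{lem:ladder} gives
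\[
\Pr(N>m)\le\frac1m\sum_{j=1}^m(1-b_j/n)^m\le\frac1m\sum_{j=1}^me^{-b_jt}.
\]
If $t>4\ln w/w$, this is at most $e^{-At}=O(w^{-4})$. Otherwise $A(1+t)\le w+B$, so $b_j=A(1+j/n)$ for all $j\le m$. Comparing the sum with an integral, we get
\[
\Pr(N>m)\le e^{-At}\,\frac{1-e^{-At^2}}{At^2}\le e^{-At}\Big(1-\frac{At^2}{2}+\frac{A^2t^4}{6}\Big).
\]
The middle expression decreases in $t$, so a second comparison with an integral yields
\[
\frac{\E[N]}{n}\le\frac1n+O(w^{-4})+\frac1A-\frac1{A^2}+\frac4{A^3}=\frac1A-\frac1{A^2}+O(w^{-3}).
\]
The agent sees a prize with probability at most $\E[N]/(nw^2)$, and all other values are at most $1$. Therefore
\begin{equation}\label{eq:valxi}
\E[V(\pi_{\lambda e^\xi})]\le1+\frac{w^2}{A}-\frac{w^2}{A^2}+O(1/w)=w-\xi+O\Big(\frac{\ln^2w}{w}\Big).
\end{equation}
For $\xi>3\ln w$ we use $\E[V(\pi_{\lambda e^\xi})]\le\E[V^*]\le w^2+1$. Proposition \ref{prop:average} now gives $U_\lambda\le w-1+O(\ln^2w/w)$.

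The rule that waits for a prize earns at least $w^4(1-e^{-1/w^2})\ge w^2-\frac12$. Dividing by \eqref{eq:valxi} at $\xi=0$, and by the bound on $U_\lambda$, proves the claim.
\end{proof}

\section{Guarantees for Random and Chosen Orderings}\label{sec:upper}

We now show that Claim \ref{clm:three} is tight up to an additive constant and Claim \ref{clm:ladder} up to $o(1)$. Until Section \ref{sec:best} the instance is arbitrary and the order is uniformly random, either hidden or announced.

\subsection{Threshold Rules}

To break ties, give each candidate an independent uniform label $\omega_j\in[0,1]$. Call $Z_j=(V_j,\omega_j)$ its \emph{score}, compare scores lexicographically, and let $F_j(z)=\Pr(Z_j\le z)$. For a threshold score $z_0$, let $\theta$ be its first coordinate and put
\[
f_j=F_j(z_0),\quad p_j=1-f_j,\quad q=\prod_jf_j,\quad r=\sum_jp_j,\quad H=\sum_j\E[(V_j-\theta)^+].
\]
We can choose $z_0$ to give any prescribed $q\in(0,1)$, or any prescribed $r\in(0,n]$; see Appendix \ref{app:ties}. Note that
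\begin{equation}\label{eq:prophet}
\E[V^*]\le\theta+H .
\end{equation}

Let $\sigma$ select the first candidate with score above $z_0$, or the last candidate if there is none. Its analysis follows \cite[Proposition 5.3]{KKO}. We generate the order by independent uniform arrival times $T_j\in[0,1]$, which the agent does not see. For $\delta\in(0,1]$, let $\mathcal A$ be the event that a score above $z_0$ arrives by time $\delta$. Candidate $j$ arrives before time $t$ with such a score with probability $tp_j$. Hence
\begin{align}
\E[V(\sigma)\one_{\mathcal A}]
&=\theta\Pr(\mathcal A)+\sum_k\E[(V_k-\theta)^+]\int_0^\delta\prod_{j\ne k}(1-tp_j)\,dt\notag\\
&\ge\theta\Big(1-\prod_j(1-\delta p_j)\Big)+H\int_0^\delta\max\{q^t,(1-t)^r\}\,dt .\label{eq:sigma}
\end{align}
Here we used the weighted AM--GM inequalities $1-tp_j\ge f_j^{\,t}$ and $1-tp_j\ge(1-t)^{p_j}$.

\begin{lemma}\label{lem:simple}
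We always have $\E[V^*]/U_\lambda\le n$. If $\mu q<1$, then $\E[V^*]/U_\lambda\le\max\{\frac1{1-\mu q},\,r+1\}$.
\end{lemma}
\begin{proof}
Selecting the first candidate gives utility $\frac1n\sum_j\E[V_j]\ge\E[V^*]/n$. The rule $\sigma$ incurs a loss only if no score exceeds $z_0$, and that loss is at most $\theta$. So \eqref{eq:sigma} with $\delta=1$ gives $U_\lambda\ge\theta(1-\mu q)+H/(r+1)$. Compare with \eqref{eq:prophet}.
\end{proof}

\subsection{The Cost of Stopping Below the Threshold}

Our main step replaces the term $\mu q$ in this argument by roughly $\mu q/r$. We start with a necessary condition for the agent to stop. It is a one-step look-ahead condition \cite{CRS}, written as a sum in the spirit of Bruss's odds theorem \cite{Bru}. For $x\le\theta$ let
\[
g_k(x)=\E[(V_k-x)\one\{Z_k>z_0\}]\ge0 .
\]

\begin{lemma}\label{lem:stop}
Suppose $\pi_\lambda$ selects a value $x$ when the set of candidates still to come is $S\neq\emptyset$. Let $z=(x,\omega)\le z_0$ with $\omega>0$. Then $F_j(z)>0$ for all $j\in S$. If the order is announced, then
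\begin{equation}\label{eq:stop}
\sum_{k\in S}\frac{g_k(x)}{\prod_{j\in S,\,j\succeq k}F_j(z)}\le\mu\theta,
\end{equation}
where $j\succeq k$ means that $j=k$ or $j$ comes after $k$. If the order is hidden, then \eqref{eq:stop} holds with the left side averaged over all orders of $S$.
\end{lemma}
\begin{proof}
Let $M\ge x$ be the current maximum, so that stopping gives $\mu x-\lambda M$. The agent could instead draw labels itself and wait for the next score above $z$. If one comes, with value $x'\ge x$, its utility is
\[
\mu x'-\lambda\max\{M,x'\}\ge\mu x-\lambda M+(x'-x).
\]
If none comes, its utility is at least $-\lambda M$. Since stopping is optimal,
\[
\sum_{k\in S}\E[(V_k-x)\one\{Z_k>z\}]\prod_{j\in S,\,j\prec k}F_j(z)\le\mu x\prod_{j\in S}F_j(z),
\]
with the left side averaged over orders in the hidden case.

If $F_k(z)=0$, then $V_k>x$ almost surely, because $\omega>0$. In any order the first such $k$ would contribute a positive term on the left, while the right side would be zero. So all $F_j(z)$ are positive. Divide by their product and use $z\le z_0$ and $x\le\theta$.
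\end{proof}

The idea of the next proof is as follows. A candidate below the threshold becomes acceptable only once \eqref{eq:stop} holds. From that moment, the value that would be forfeited by selecting it decays at rate about $r$. To do real damage, it must therefore arrive within a window of length about $1/r$.

We use Harris's inequality \cite{Har}: if $\alpha$ and $\beta$ are bounded functions of independent real random variables, with $\alpha$ non-decreasing and $\beta$ non-increasing in each variable, then $\E[\alpha\beta]\le\E[\alpha]\,\E[\beta]$.

\begin{proposition}\label{prop:main}
For every threshold with $r>0$ and every $\delta\in(0,1)$,
\[
\E[V(\pi_\lambda)]\ge\theta\Big(1-e^{-\delta r}-\frac{\mu q}{(1-\delta)^5\,r}\Big)+H\int_0^\delta\max\{q^t,(1-t)^r\}\,dt .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:patient} and the non-negativity of values, $\E[V(\pi_\lambda)]\ge\E[V(\sigma)\one_{\mathcal A}]-D$, where
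\[
D=\E\big[(V(\sigma)-V(\pi_\lambda))\,\one_{\mathcal A}\,\one\{\pi_\lambda\text{ stops before }\sigma\}\big].
\]
In view of \eqref{eq:sigma}, it suffices to prove that
\begin{equation}\label{eq:D}
D\le\frac{\mu\theta q}{(1-\delta)^5\,r}.
\end{equation}
If some $f_j=0$, then before $\sigma$ stops, candidate $j$ is almost surely still to come. Lemma \ref{lem:stop} then gives $D=0$. So assume $q>0$.

\medskip\noindent\emph{Step 1: Fixing the selected candidate.}
Fix a candidate $i$ and a score $z=(x,\omega)\le z_0$ with $\omega>0$. Let $S_t=\{j\ne i:T_j>t\}$. Take a second, independent family of uniform times $T'_j\in[0,1]$, and from now on let $\succeq$ be the order they define. For $S\subseteq[n]\setminus\{i\}$ and $k\in S$, put
\[
\alpha_k(S)=\frac{g_k(x)}{\prod_{j\in S,\,j\succeq k}F_j(z)},\qquad
\Psi(S)=\sum_{k\in S:\;T'_k\le\delta}\ \frac{g_k(x)}{\prod_{j\in S,\,j\succeq k}f_j}.
\]
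Call $S$ \emph{admissible} if it satisfies the conclusion of Lemma \ref{lem:stop}. That is, $F_j(z)>0$ for all $j\in S$, and $\sum_k\alpha_k(S)\le\mu\theta$ in the announced case, or $\sum_k\E[\alpha_k(S)]\le\mu\theta$ in the hidden case. In the hidden case admissibility does not depend on $T'$. We claim that
\begin{equation}\label{eq:step1}
D\le q\sum_i\int_{z\le z_0}J(i,z)\,\frac{dF_i(z)}{f_i},\qquad
J(i,z)=\int_0^\delta\E\big[\Psi(S_t)\one\{S_t\text{ admissible}\}\big]\,dt .
\end{equation}

To see this, condition on $Z_i=z$ and $T_i=t$. Suppose that $\mathcal A$ occurs, $\pi_\lambda$ selects $i$, and $\sigma$ selects a later candidate $k$. Then:
\begin{enumerate}
\item[(a)] $t<T_k\le\delta$, and $S_t$ with its arrival order satisfies the conclusion of Lemma \ref{lem:stop};
\item[(b)] $Z_k>z_0$, and $Z_j\le z_0$ for every $j\ne i$ that arrives before $k$.
\end{enumerate}
Condition (a) depends only on the arrival times. Given these times, the expectation of the non-negative quantity $(V_k-x)\one_{\text{(b)}}$ is
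\[
g_k(x)\prod_{j\ne i,\;T_j<T_k}f_j=\frac q{f_i}\cdot\frac{g_k(x)}{\prod_{j\in S_t,\;T_j\ge T_k}f_j}.
\]
Given $S_t$, the rescaled times $(T_j-t)/(1-t)$ for $j\in S_t$ are independent and uniform, so we may replace them by the $T'_j$. If $T_k\le\delta$, its rescaled time is also at most $\delta$. Summing over $k$ and $i$, and integrating over $t$ and $z$, gives \eqref{eq:step1}.

\medskip\noindent\emph{Step 2: The first admissible time.}
Let $s$ be the first $t\in[0,\delta]$ at which $S_t$ is admissible, and let $s=\infty$ if there is none. Substituting $t=s+(1-s)u$, we get
\begin{equation}\label{eq:J}
J(i,z)\le\int_0^\delta\E\big[\one\{s\le\delta\}\,\Psi(S_{s+(1-s)u})\big]\,du .
\end{equation}
Fix $u\in[0,\delta]$, and define
\[
\kappa_j=(1-up_j)\frac{F_j(z)}{f_j}\in[0,1],\qquad \beta(S)=\prod_{j\in S:\;T'_j>\delta}\kappa_j .
\]
Given $T'$, the time $s$ is a stopping time for the process $(S_t)$. Condition on $T'$, on the value of $s\le\delta$, and on $S_s=S$. Each member of $S$ then lies in $S_{s+(1-s)u}$ independently with probability $1-u$. The conditional expectation of $\Psi(S_{s+(1-s)u})$ is therefore
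\begin{align}
\sum_{k\in S:\;T'_k\le\delta}\frac{(1-u)\,g_k(x)}{f_k}\prod_{j\in S,\,j\succ k}\Big(u+\frac{1-u}{f_j}\Big)
&\le\sum_{k\in S:\;T'_k\le\delta}\alpha_k(S)\prod_{j\in S,\,j\succeq k}\kappa_j\notag\\
&\le\sum_{k\in S:\;T'_k\le\delta}\alpha_k(S)\,\kappa_k\,\beta(S).\label{eq:thin}
\end{align}
The first inequality uses $u+(1-u)/f_j=(1-up_j)/f_j$ and $1-u\le1-up_k$. The second holds because $T'_j>\delta\ge T'_k$ implies $j\succ k$.

In the announced case, admissibility bounds \eqref{eq:thin} by $\mu\theta\,\beta(S)$.

In the hidden case, $(s,S_s)$ is independent of $T'$, and we average \eqref{eq:thin} over $T'$ with $S$ fixed. Given $T'_k\le\delta$, the function $\alpha_k(S)$ is non-decreasing and $\beta(S)$ is non-increasing in every other $T'_j$. By Harris's inequality,
\[
\E[\alpha_k(S)\kappa_k\beta(S)\mid T'_k]
\le\E[\alpha_k(S)\mid T'_k]\ \kappa_k\!\!\prod_{j\in S\setminus\{k\}}\!\!\big(\delta+(1-\delta)\kappa_j\big)
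\le\E[\alpha_k(S)\mid T'_k]\ \E[\beta(S)],
\]
where the last step uses $\kappa_k\le\delta+(1-\delta)\kappa_k$. By admissibility, the average of \eqref{eq:thin} is at most $\mu\theta\,\E[\beta(S)]$.

Now $S_s\supseteq S_\delta$ whenever $s\le\delta$, and so $\beta(S_s)\le\beta(S_\delta)$. In both cases, then, the integrand in \eqref{eq:J} is at most $\mu\theta\,\E[\beta(S_\delta)]$. Each $j\ne i$ contributes a factor to $\beta(S_\delta)$ independently with probability $\gamma=(1-\delta)^2$. Hence
\begin{equation}\label{eq:step2}
J(i,z)\le\mu\theta\int_0^\delta\prod_{j\ne i}G_j(z)\,du,\qquad
G_j(z)=1-\gamma+\gamma(1-up_j)\frac{F_j(z)}{f_j}.
\end{equation}

\medskip\noindent\emph{Step 3: Summing over candidates and scores.}
For fixed $u\le\delta$ we have $dG_i(z)\ge(1-\delta)^3\,dF_i(z)/f_i$. Scores have no atoms, so the product rule gives
\[
(1-\delta)^3\sum_i\int_{z\le z_0}\prod_{j\ne i}G_j(z)\,\frac{dF_i(z)}{f_i}
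\le\prod_jG_j(z_0)=\prod_j(1-\gamma up_j)\le e^{-\gamma ur}.
\]
The integral of the right side over $u$ is at most $1/(\gamma r)$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:D}.
\end{proof}

\subsection{Random Ordering}

It remains to choose the threshold.

\begin{theorem}\label{thm:sharp}
For a hidden or announced random order, with $w=w(\lambda)$,
\[
R(\lambda)=w+O\Big(\frac{\ln^2w}{w}\Big),\qquad Q(\lambda)=w+1+O\Big(\frac{\ln^2w}{w}\Big).
\]
In particular, $R(\lambda)=\ln\lambda-\ln\ln\lambda+o(1)$ and $Q(\lambda)=\ln\lambda-\ln\ln\lambda+1+o(1)$.
\end{theorem}
\begin{proof}
The lower bounds are Claim \ref{clm:ladder}. For the upper bounds let $w$ be large, and put $\delta=2\ln w/w$ and $a=w+7\delta$. Choose $z_0$ so that $q=e^{-a}$.

Suppose first that $r\le(1-\delta)w=w-2\ln w$. Take a lower threshold $z_1$ whose parameters $q_1,r_1$ satisfy $q_1=1/(2\mu)$. Then
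\[
r_1-r=\sum_j\big(F_j(z_0)-F_j(z_1)\big)\le\sum_j\ln\frac{F_j(z_0)}{F_j(z_1)}=\ln\frac q{q_1}\le\ln(2w).
\]
Thus $r_1+1\le w$, and Lemma \ref{lem:simple} applied to $z_1$ gives $\E[V^*]\le wU_\lambda\le w\,\E[V(\pi_\lambda)]$.

Suppose now that $r>(1-\delta)w$, and apply Proposition \ref{prop:main}. Since $\mu q=we^{-7\delta}$, the coefficient of $\theta$ is at least
\[
1-w^{-2(1-\delta)}-e^{-7\delta}(1-\delta)^{-6}=\delta-O(\delta^2)\ge1/w .
\]
The coefficient of $H$ is at least $\int_0^\delta e^{-at}\,dt\ge(1-w^{-2})/a$. By \eqref{eq:prophet}, the two cases together give
\[
R(\lambda)\le\frac a{1-w^{-2}}=w+O\Big(\frac{\ln w}w\Big).
\]

Apply this bound at each bias $\lambda e^\xi$. By \eqref{eq:shift}, and since $\ln w/w$ is decreasing, we get $R(\lambda e^\xi)\le w+\xi+\varepsilon$ for some $\varepsilon=O(\ln w/w)$ that does not depend on $\xi$. Proposition \ref{prop:average} and Jensen's inequality give
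\[
\frac{U_\lambda}{\E[V^*]}\ge\int_0^\infty\frac{e^{-\xi}\,d\xi}{w+\xi+\varepsilon}\ge\frac1{w+1+\varepsilon}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:all}
For a hidden or announced random order, every $n\ge1$ and every $\lambda\ge0$,
\[
w_n-1\le R(n,\lambda)\le w_n+4,\qquad R(n,\lambda)\le Q(n,\lambda)\le w_n+5 .
\]
\end{theorem}
\begin{proof}
The lower bound is Claim \ref{clm:three}. We next show that $R(n,\lambda)\le w_n+4$. By Lemma \ref{lem:simple} we may assume $n>w_n+4$. This time we prescribe $r\in[w_n,n]$. The AM--GM inequality gives $q\le(1-r/n)^n$, so $\mu q\le w_ne^{w_n-r}$ by \eqref{eq:decay}.

If $w_n\le19$, take $r=w_n+\ln(w_n+1)\le w_n+3$. Then $1/(1-\mu q)\le w_n+1$, and Lemma \ref{lem:simple} gives the bound.

If $w_n>19$, take $r=w_n+2>21$ and define $\delta$ by $(1-\delta)^{r+1}=1/(r+2)$. The coefficient of $H$ in Proposition \ref{prop:main} is at least $\int_0^\delta(1-t)^r\,dt=1/(r+2)$. Bernoulli's inequality gives $\delta\ge1/(r+2)$, so $e^{-\delta r}\le e^{-21/23}<0.41$. Also
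\[
\frac{\mu q}{(1-\delta)^5r}\le e^{-2}(r+2)^{5/(r+1)}\le e^{-2}\cdot23^{5/22}<0.29 .
\]
The coefficient of $\theta$ is thus at least $0.3>1/(r+2)$. By \eqref{eq:prophet} the ratio is at most $r+2=w_n+4$.

Finally, Proposition \ref{prop:average}, inequality \eqref{eq:shift} and Jensen's inequality give
\[
\frac{U_\lambda}{\E[V^*]}\ge\int_0^\infty\frac{e^{-\xi}\,d\xi}{w_n+4+\xi}\ge\frac1{w_n+5}.\qedhere
\]
\end{proof}

\subsection{Choosing the Ordering}\label{sec:best}

Suppose now that the order is chosen in advance to maximize the quantity being measured: the selected value for $R$, and the utility for $Q$. In the worst case this freedom is worth almost nothing to a strongly biased agent.

\begin{corollary}
Theorems \ref{thm:sharp} and \ref{thm:all} also hold for the best ordering, and for instances restricted to i.i.d.\ candidates. In all of these settings they remain true when $\E[V^*]$ is replaced by $\E[V(\pi_0)]$, the value selected by a rational agent.
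\end{corollary}
\begin{proof}
An optimal rule for each fixed ordering defines an optimal rule for the announced random order. Its value and utility are averages over the orderings, so the best ordering does at least as well. This gives the upper bounds, which persist for the rational benchmark because $\E[V(\pi_0)]\le\E[V^*]$.

For the lower bounds, Examples \ref{ex:three} and \ref{ex:ladder} are i.i.d. In both, we bounded $\E[V^*]$ from below by the reward of an online rule, so the same bounds apply to $\E[V(\pi_0)]$.
\end{proof}

\appendix

\section{Scores and Point Masses}\label{app:ties}

For a score $z=(x,\omega)$ we have $F_j(z)=\Pr(V_j<x)+\omega\Pr(V_j=x)$. As $\omega$ runs over $[0,1]$, this fills in the jump of the distribution function of $V_j$ at $x$. So as $z$ increases, the vector $(F_1(z),\dots,F_n(z))$ traces a continuous monotone curve that starts at the origin and tends to $(1,\dots,1)$. By the intermediate value theorem, every $q\in(0,1)$ and every $r\in(0,n]$ is attained by some threshold.

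If we parametrize the curve by the sum of its coordinates, each $F_j$ becomes a non-decreasing $1$-Lipschitz function of a real variable. The integrals in Step 3 of Proposition \ref{prop:main} are then ordinary Stieltjes integrals of Lipschitz functions, to which the product rule applies.

\section{Missing Proof From Section \ref{sec:lower}}\label{app:ladder}

\begin{proof}[Proof of Lemma \ref{lem:ladder}]
A prize is always selected, since continuing is strictly worse. So consider a record of rank $b\in(w^{-2},w+B]$, whose value is $v=1-b/w^2=1-O(1/w)$. We use Lemma \ref{lem:record} with bias $\lambda e^\xi$. Write $\mu'=1+\lambda e^\xi$, so that
\[
\ln\mu'=w+\ln w+\xi-O(1/\lambda),
\]
and put $\ell=w+B+1$. On $[0,\mu'v]$ the candidates of value $0$ contribute nothing to $\varphi$. Hence $\varphi$ is positive, non-decreasing and $\ell$-Lipschitz on this interval. Define
\[
I=\int_0^{\mu'v}\frac{dy}{\varphi(y)} .
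\]

We first show that $d_m>0$ whenever $m<(n-\ell)I$. If $d_k>0$, the interval $[\max\{d_{k+1},0\},d_k]$ has length at most $\varphi(d_k)/n$, and on it $\varphi\ge(1-\ell/n)\varphi(d_k)$. It therefore contributes at most $1/(n-\ell)$ to $I$. If $d_m\le0$, then at most $m$ such intervals cover $[0,\mu'v]$, and so $I\le m/(n-\ell)$.

Next we bound $I$ from below. For $0\le y\le\mu'v$ we have
$(f_v(X)-v+y)^+\le(X-v)^++y\,\one\{X>v-y/\mu'\}$.
Also $n\E[(X-v)^+]\le w^2+b^2/(2w^2)\le w^2+1$. Thus
\[
\varphi(y)\le w^2+1+y\cdot\min\{b+w^2y/\mu',\;w+B\}.
\]
Let $y_*=\mu'/w^3$ and $\bar b=\max\{b,w-1\}+1/w$. On $[0,y_*]$ we have $\varphi(y)\le w^2+1+\bar by$. On $[y_*,\mu'v]$ we have $\varphi(y)\le\ell y$, because $y_*\ge w^2+1$ for large $w$. Since $\bar b\ge w-1$ and $\bar b/\ell\ge1-O(\ln w/w)$,
\begin{align*}
\bar b\,I&\ge\ln\frac{(w-1)\,\mu'}{w^3(w^2+1)}+\frac{\bar b}{\ell}\,\ln(vw^3)\\
&\ge\Big(w+\xi-3\ln w-O\Big(\frac1w\Big)\Big)+\Big(3\ln w-O\Big(\frac{\ln^2w}{w}\Big)\Big)
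=w+\xi-O\Big(\frac{\ln^2w}{w}\Big).
\end{align*}
We have $\ell/n=O(w^{-3})$ and $\bar b=(1+O(w^{-2}))\max\{b,w-1\}$. So for a large enough absolute constant $C$,
\[
(1-\ell/n)\,I>\frac{A}{\max\{b,w-1\}} .
\]

Finally, suppose the record is at position $j$ and $b\le A(1+j/n)$. For large $w$ we also have $w-1\le A$. The right side above is then at least $1/(1+j/n)\ge1-j/n$. Hence $n-j<(n-\ell)I$, so $d_{n-j}>0$, and the record is selected by Lemma \ref{lem:record}.
\end{proof}

\end{document}
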